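\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Non-crossing standard monomials beyond type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\bM{\mathbf{M}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

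\begin{abstract}
Petersen, Pylyavskyy and Speyer showed that the flag varieties of $SL_m$ have a standard monomial theory governed by a cone over a flag sphere. We prove the same for every flag variety of every simple complex group, except for the flag varieties of $E_8$ that involve the trivalent node. The spheres are polytopal. In the simply laced types, the basis contains every cluster monomial whose factors have fundamental degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex algebraic group, and let $J$ be a nonempty set of nodes of its Dynkin diagram. The \emph{Pl\"ucker algebra}
\[ R_J=\bigoplus_{\lambda\in\NN^J}R_\lambda,\qquad R_\lambda=V(\lambda)^*, \]
is the multihomogeneous coordinate ring of the corresponding partial flag variety. It is generated by the spaces $R_{\omega_j}$ with $j\in J$. Suppose that we choose bases of these spaces and declare certain pairs of basis vectors compatible. The pairwise compatible sets form a \emph{flag} simplicial complex, and one may ask that the monomials supported on its faces be a basis of $R_J$. Since $R_J$ is Gorenstein, one may also ask that the complex be a repeated cone over a sphere.

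For $G=SL_m$, Petersen, Pylyavskyy and Speyer \cite{PPS} showed that their non-crossing condition meets both demands. It also holds for the weakly separated pairs of \cite{LZ}, so their basis contains all cluster monomials in the Pl\"ucker coordinates. Santos, Stump and Welker \cite{SSW} observed that the spheres are polytopal. We extend these statements to the other types.

\begin{theorem}\label{thm:main}
If $G$ has type $E_8$, assume that $J$ omits the trivalent node. Then there are bases of the spaces $R_{\omega_j}$, $j\in J$, and a flag complex $\Delta_J$ on their union, with the following properties.
\begin{enumerate}
\item The monomials supported on faces of $\Delta_J$ form a basis of $R_J$. They are the standard monomials for a term order.
\item $\Delta_J$ is the join of a simplex with the boundary of a simplicial polytope.
\item Suppose $G$ is simply laced, and use the cluster structure of \cite{GLS}. Every cluster variable of degree $\omega_j$ is a vertex of $\Delta_J$, and every cluster monomial in such variables is standard.
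\end{enumerate}
For $J'\subset J$, the complex $\Delta_{J'}$ is an induced subcomplex of $\Delta_J$.
\end{theorem}

Thus the ideal of Pl\"ucker relations has an initial ideal that is at once quadratic, square-free and Gorenstein. We do not know whether the hypothesis on $E_8$ is necessary.

Earlier extensions of \cite{PPS} concern flow polytopes and gentle algebras \cite{DKK,McC,PPP,vB}. They apply to a flag variety when it degenerates to the toric variety of a suitable flow polytope. The Gorenstein initial complexes of \cite{RW,CHT} need not be flag. Classical standard monomial theory gives quadratic relations in all types, but their initial terms include squares \cite{Ch}. Toric degenerations and tableau bases in types $B$ and $C$ are studied in \cite{MM}. Spheres are also known for the Mukai varieties \cite{CI}, which include the adjoint variety of $G_2$, and in finite cluster type if one allows generators of higher degree \cite{INT}. As far as we know, the conjunction of (1) and (2) is new already for general orthogonal Grassmannians.

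Here is the idea of the proof. We replace Gelfand-Tsetlin patterns by dimension vectors of graded submodules of injective modules over a preprojective algebra. This passage to a semigroup is assembled from known results, and our contribution is the triangulation. The submodules with a given dimension vector form a smooth irreducible variety. We split a general submodule repeatedly, along filtrations which the submodule itself determines. Whether a splitting is the general one can be read off from a tangent space, and this makes the rule pairwise. The filtrations respect direct sums, and this makes the factors of the frozen variables compatible with everything.

Sections \ref{sec:ham} and \ref{sec:cr} introduce the modules and relate them to $R_J$. Section \ref{sec:driving} contains the splitting lemma, and Section \ref{sec:boston} uses it to define the non-crossing rule. Section \ref{sec:regular} proves Theorem \ref{thm:main} outside types $F_4$ and $G_2$. Those two types need extra steps, which are given in Section \ref{sec:exc}.

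\section{Hammocks}\label{sec:ham}

Let $D$ be a simply laced Dynkin diagram, and let $\xi:D\to\{0,1\}$ take different values on adjacent nodes. A \emph{vertex} is a pair $x=(i,h)$ with $i\in D$ and $h\equiv\xi_i \pmod 2$. We call $i$ its \emph{row} and $h$ its \emph{height}, and write $x+2=(i,h+2)$. Draw an arrow $(i,h)\to(j,h-1)$ whenever $i$ and $j$ are adjacent. A \emph{module} is a finite dimensional representation of this quiver in which, for every $x$, the paths from $x+2$ to $x$ sum to zero. For even $s$, let $X\sh s$ be the module $X$ shifted up by $s$.

Forgetting heights turns a module into a module over the preprojective algebra $\Pi$ of $D$. The term \emph{$\Pi$-module} and the symbols $\Hom_\Pi$, $\Ext_\Pi$ always refer to the ungraded category.

We use the standard complex $C(X,Y)$ of \cite{CB}:
\[ \bigoplus_x\Hom(X_x,Y_x)\to\bigoplus_{x\to y}\Hom(X_x,Y_y)\to\bigoplus_x\Hom(X_{x+2},Y_x). \]
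It is an exact functor of each argument, its first two cohomology groups are $\Hom(X,Y)$ and $\Ext^1(X,Y)$, and its dual is $C(Y\sh2,X)$. Hence
\begin{equation}\label{eq:dual}
H^2(X,Y)=\Hom(Y\sh2,X)^*,\qquad \Ext^1(X,Y)=\Ext^1(Y\sh2,X)^*.
\end{equation}
The same holds for $\Pi$-modules, with the shifts erased.

The \emph{hammock} $H_y$ is the injective hull of the simple module $S_y$. It is also projective, and $\Hom(X,H_y)=X_y^*$. For a set $Z$ of vertices not containing $y$, the \emph{$Z$-hammock} $H_y^Z$ is the largest submodule of $H_y$ that vanishes on $Z$. A module is \emph{thin} at a vertex if it has dimension at most one there. A node is \emph{minuscule} if it has coefficient one in the highest root.

\begin{lemma}\label{lem:thin}
If $H_y^Z$ is supported on the rows of a connected subdiagram $D'$, then it is thin along the row of any minuscule node of $D'$. In type $E_8$, if $y$ is not in the trivalent row, then $H_y$ is thin along the row of the end node of the longest arm.
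\end{lemma}

\begin{proof}
The module $H_y^Z$ lies in a hammock for $D'$, so we may assume $D'=D$. Fix a vertex $x$ in row $k$. By \cite{Ha}, the vertices are the indecomposable objects in the derived category of a quiver of type $D$, and we may take $x$ to be the projective at $k$. So the nonzero numbers $\dim (H_y)_x$, as $y$ varies, are the nonzero coefficients of $\alpha_k$ in the positive roots, each root occurring once. This proves the first claim. In the second case, only the highest root has coefficient greater than one. The mesh recursion shows that the trivalent hammock has dimensions $1,1,1,1,1,2,1,1,1,1,1$ along row $k$, so it accounts for this root.
\end{proof}

Write $\Gr_v(E)$ for the scheme of submodules of $E$ with dimension vector $v$. Its tangent space at $N$ is $\Hom(N,E/N)$. The next two lemmas are elementary forms of facts about graded quiver varieties; compare \cite{Na,ST,KeS}.

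\begin{lemma}\label{lem:smooth}
Let $E$ be a direct sum of $Z$-hammocks whose socles lie in two consecutive heights. Then $\Gr_v(E)$ is either empty or smooth and irreducible.
\end{lemma}

\begin{proof}
If $v$ vanishes on $Z$, then replacing each $H_y^Z$ by $H_y$ does not change $\Gr_v(E)$. So let $E=\bigoplus H_y\otimes\CC^{\lambda_y}$, and renumber the heights so that the vertices $y$ have heights $0$ and $1$. Fix spaces $N_x$ of dimensions $v_x$. Consider the module structures for which $N_x\to\bigoplus_{x\to y}N_y$ is injective whenever $x$ has height at least $2$.

Choose the maps into $N_x$ in order of decreasing height of $x$. They amount to one linear map out of the cokernel of the injection $N_{x+2}\to\bigoplus_{y\to x}N_y$. Thus these structures form a tower of open subsets of vector bundles. An embedding $N\to E$ is a family of linear maps $N_y\to\CC^{\lambda_y}$, subject to an open condition. The resulting smooth irreducible variety is the frame bundle of $\Gr_v(E)$.
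\end{proof}

\begin{lemma}\label{lem:levi}
Let $L\subset U\subset H$ be modules, with $H$ injective, and suppose that $U/L$ vanishes on $Z$. Suppose that the socle of $H/U$ is supported on $Z$, and that $L$ is generated at vertices $x$ with $x+2\in Z$. Then $U/L$ is a direct sum of $Z$-hammocks.
\end{lemma}

\begin{proof}
Let $y\notin Z$. The group $\Ext^1(S_y,U)$ is a quotient of $\Hom(S_y,H/U)=0$, and $H^2(S_y,L)=0$ by \eqref{eq:dual}. So $\Ext^1(S_y,U/L)=0$. Hence $U/L$ is injective in the category of modules vanishing on $Z$, whose indecomposable injectives are the $Z$-hammocks.
\end{proof}

\section{Coordinate rings}\label{sec:cr}

If $G$ is simply laced, let $D$ be its diagram and let $\sigma=1$. For $G$ of type $B_n$, $C_n$, $F_4$, $G_2$, let $D$ be $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$, with its automorphism $\sigma$ of order $2$, $2$, $2$, $3$. The nodes of $G$ are the $\sigma$-orbits in $D$, which we call \emph{colors}. We regard $J$ as a $\sigma$-stable subset of $D$, and dominant weights of $G$ as $\sigma$-invariant elements of $\NN^D$.

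Put $H_i=H_{(i,\xi_i)}$ and $H^\lambda=\bigoplus_i H_i\otimes\CC^{\lambda_i}$. For a color $j$, let $H_j$ be the sum of the $H_i$ with $i\in j$.

\begin{definition}[Patterns]
A \emph{pattern} is a $\sigma$-invariant pair $\gamma=(\lambda,v)$, with $\lambda\in\NN^J$, such that $X(\gamma)=\Gr_v(H^\lambda)$ is nonempty. Direct sums show that the patterns form a semigroup, which we denote by $\Gamma_J$.
\end{definition}

A $\Pi$-submodule $N\subset H^\lambda$ is filtered by its elements of height at most $h$. The associated graded $\gr N$ is a submodule of $H^\lambda$. Let $v(N)$ be its dimension vector.

Fix a large $h_0$. List the vertices of heights $0,\dots,h_0$ as $x_1,x_2,\dots$, by increasing height and with $\sigma$-orbits consecutive, and let $i_k$ be the row of $x_k$. Divide $N$ by the $i_1$-isotypic part of its socle, divide the quotient by the $i_2$-isotypic part of its socle, and so on. No nonzero homogeneous element of $H^\lambda$ of height at least $2$ is killed by all arrows. So the first $k$ steps remove exactly the elements of $N$ supported on $x_1,\dots,x_k$. The dimensions removed are therefore the entries of $v(N)$. In particular, $v(N)$ does not depend on the embedding.

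Restriction to a maximal unipotent subgroup embeds $R_\lambda$ in its coordinate ring. Evaluate $f\in R_\lambda$ on the product of the simple root subgroups of $G$ indexed by the successive $\sigma$-orbits in our list. Let $\nu(f)$ be the lexicographically largest exponent of the resulting polynomial, viewed as a $\sigma$-invariant function on vertices. Then $\nu(ff')=\nu(f)+\nu(f')$.

\begin{proposition}\label{prop:val}
The pairs $(\lambda,\nu(f))$ with $\lambda\in\NN^J$ and $0\ne f\in R_\lambda$ are exactly the patterns.
\end{proposition}

\begin{proof}
The values of $\nu$ on $R_\lambda$ are the Kashiwara coordinates of those $\beta\in B(\infty)$ that satisfy $\varepsilon_i^*(\beta)\le\lambda_i$ for all $i$ \cite{FN}. These coordinates record the successive values of $\varepsilon^*_i$ along the word, and they determine $\beta$.

First let $\sigma=1$. By \cite{KS}, the elements $\beta$ correspond to components of the varieties of $\Pi$-modules. The number $\varepsilon_i^*$ is the dimension of the $i$-isotypic socle of a general module, and applying $\tilde e_i^*$ as often as possible corresponds to dividing by that socle. So each value of $\nu$ is $v(N)$ for some $\Pi$-submodule $N\subset H^\lambda$, and gives a pattern.

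Conversely, each such $N$ defines a function $\varphi_N\in R_\lambda$ \cite{GLSv}. Its coefficient at the exponent $(a_k)$ is the Euler characteristic of the variety of increasing filtrations of $N$ whose $k$th factor is $S_{i_k}^{a_k}$. The lexicographically largest possible exponent is $v(N)$, and it is attained by exactly one filtration. So $\nu(\varphi_N)=v(N)$.

For $\sigma\neq1$, the crystal $B(\infty)$ of $G$ is the $\sigma$-fixed part of the crystal of $D$, and its operators are the products of the operators over $\sigma$-orbits \cite[Theorem 14.4.9]{Lu}, \cite{Ka}. An element is fixed if and only if its coordinates are $\sigma$-invariant. The result follows from the first case.
\end{proof}

The same parametrization of crystals by graded quiver varieties underlies Nakajima's monomial crystals \cite{Na2}.

\section{Driving rules}\label{sec:driving}

A pattern has \emph{degree one} if $\lambda$ is a fundamental weight of $G$. A flag complex on the patterns of degree one \emph{triangulates} $\Gamma_J$ if every pattern is, in exactly one way, a sum of such patterns supported on a face. The triangulation is \emph{regular} if the vertices can be weighted so that this expression is always the unique one of least weight.

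In \cite{PPS}, triangulations come from driving rules, which resolve a pattern into paths. Our rules are built from the following lemma. We allow $E$ to be a list of modules. In that case submodules, homomorphisms and dimension vectors are taken entry by entry.

\begin{lemma}\label{lem:split}
Let $E=E_1\oplus\dots\oplus E_m$, and suppose that $Y=\Gr_v(E)$ is smooth and irreducible. For $N\in Y$, let $N_a\subset E_a$ be the projection of $N\cap E_{\le a}$, and let $g(N)=\sum_a\dim(N\cap E_{\le a})$.
\begin{enumerate}
\item The set $Y^\circ$ on which $g$ is minimal is open, and the dimension vector $v_a$ of $N_a$ is constant on it. It contains $\prod_a\Gr_{v_a}(E_a)$, and $N\mapsto(N_a)$ is a morphism of $Y^\circ$ onto this product.
\item A point $N=\bigoplus N_a$ of $Y$ lies in $Y^\circ$ if and only if
\[ \Hom(N_a,E_c/N_c)=0\quad\text{for all }a<c. \]
\end{enumerate}
\end{lemma}

\begin{proof}
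Part (1) follows from semicontinuity at each vertex. If $N\in Y^\circ$, the maps $N\to E/E_{\le a}$ have constant rank near $N$. Their derivatives therefore send kernel into image, which is the vanishing in (2).

For the converse, let $\CC^*$ scale the summands so that each point flows to its associated graded. The homomorphisms in (2) form the normal space at $N$ to its Bia{\l}ynicki-Birula cell \cite{BB}. If they vanish, the cell is dense. As $g$ is constant on the cell, $N\in Y^\circ$.
\end{proof}

We call $(v_a)$ the \emph{general splitting} of $v$. Call a module \emph{$\sigma$-stable} if it is isomorphic to its twist by $\sigma$. If $v$ is $\sigma$-invariant and all the $E_a$ are $\sigma$-stable, then twisting preserves $Y^\circ$, so each $v_a$ is $\sigma$-invariant.

\section{The Boston driving rule}\label{sec:boston}

Until Section \ref{sec:exc}, we assume that $G$ is not of type $F_4$ or $G_2$, and that $J$ is as in Theorem \ref{thm:main}. The rule below plays the role of the Boston rule of \cite{PPS}. It is encoded by a finite rooted tree.

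Let $Z$ be a $\sigma$-stable set of vertices. A \emph{single piece} is a module $H_y^Z$ with $\sigma y=y$. When $\sigma\ne1$, a \emph{double piece} is a module $H_y^Z\oplus H_{\sigma y}^Z$, whose summands are called its left and right \emph{halves}; here $\sigma y=y$ is allowed. A \emph{state} is a list $\bM=(M_1,\dots,M_s)$ of pieces, with the single pieces first. The set $Z$ may vary from piece to piece. The state is \emph{double} if all of its pieces are double.

A \emph{pattern for $\bM$} is a pair $\gamma=(d,v)$, with $v$ invariant under $\sigma$, such that
\[ X(\gamma)=\Gr_v(\bM\otimes W),\qquad W=\CC^d, \]
is nonempty. By Lemma \ref{lem:smooth}, $X(\gamma)$ is smooth and irreducible. If $\bM$ is double, let $\cG=GL(W)\times GL(W)$, with one factor acting on all the left halves and the other on all the right halves. Otherwise let $\cG=GL(W)$. In the same way, a \emph{scalar} means an element of $\CC\times\CC$ or of $\CC$, acting on $\bM$.

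\subsection{The tree}
Order the colors so that those with $\xi=1$ come first. Then $\Hom(H_i,H_j)=0$ whenever $i$ precedes $j$. The children of the root are the states $(H_j)$, one for each color $j$ in $J$. Empty states are leaves.

Let $\bM$ be a nonempty state. Put $M=M_1$, and let $D'$ be the set of rows that meet the support of $M$. We choose a node $k\in D'$ as follows. If $D'=E_8$, take the end of the longest arm. If $D'$ is any other connected diagram, take a $\sigma$-fixed minuscule node. Such a node exists, because $\sigma$ can act nontrivially only on diagrams $A_{2m-1}$ and $D_m$. In the remaining case $D'$ has two components, exchanged by $\sigma$, and we take a minuscule node of one of them.

Let $x$ be the highest vertex in row $k$ with $M_x\ne0$. Let $O$ be its $\sigma$-orbit, and put $M_O=\bigoplus_{x'\in O}M_{x'}$. Each summand of $M$ contributes exactly one dimension to $M_O$. This follows from Lemma \ref{lem:thin}; for $E_8$, note that $M$ is a subquotient of some $H_j$ with $j\in J$.

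The \emph{lanes} of the state are the following subspaces $e\subset M_O$, in this order:
\begin{enumerate}
\item the \emph{full} lane $M_O$;
\item if $M$ is double and $\sigma x=x$, the \emph{middle} lane, a fixed line that lies in neither half;
\item the \emph{zero} lane $0$.
\end{enumerate}
Let $L_e$ and $U_e$ be the smallest and the largest submodule of $M$ whose component on $O$ is $e$, and put $M^e=U_e/L_e$. We may add to $Z$ all the vertices above $O$ in its rows without changing $M$. Then Lemma \ref{lem:levi} shows that $M^e$ is a direct sum of $(Z\cup O)$-hammocks. It is $\sigma$-stable; for the middle lane, this holds because all choices of the line are conjugate under $\Aut M$.

We write $M^e$ as a direct sum of pieces. If $M$ is double and $e$ is full or zero, we decompose the left half of $M^e$ and pair each summand with its twist in the right half, so that all the pieces are double. In the other cases we group the summands into $\sigma$-orbits. The state $\bM$ has one child for each lane $e$. It is obtained by replacing $M$ with the pieces of $M^e$ and moving the single pieces to the front. The total dimension drops at each step, so the tree is finite.

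A leaf $b$ determines a submodule $N_b$ of every state above it. Start with zero. To pass from a child to its parent, take the direct sum over the pieces of $M^e$ and then the preimage in $U_e$. In particular, $b$ determines a pattern of degree one.

\begin{definition}[Non-crossing rule]\label{def:nc}
Two leaves $b$ and $c$, possibly equal, are \emph{non-crossing} if the following hold, and also hold with $b$ and $c$ exchanged.
\begin{enumerate}
\item If the color of $b$ precedes the color $j$ of $c$, then $\Hom(N_b,H_j/N_c)=0$.
\item Suppose that $b$ and $c$ take the same lane $e$ at some state. Let $P_1,\dots,P_r$ be the pieces of $M^e$, in order, and let $N_{b,a},N_{c,a}\subset P_a$ be the corresponding entries. Then $\Hom(N_{b,a},P_{a'}/N_{c,a'})=0$ for $a<a'$.
\item If $b$ takes an earlier lane than $c$ at a state $\bM$, then every homomorphism $N_b\to\bM/N_c$ is induced by a scalar.
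\end{enumerate}
The vertices of $\Delta_J$ are the leaves that do not cross themselves. Its faces are the pairwise non-crossing sets of vertices.
\end{definition}

Clearly $\Delta_{J'}$ is an induced subcomplex of $\Delta_J$ for $J'\subset J$.

\subsection{Resolving a pattern}
Let $\gamma$ be a pattern for a nonempty state. A decomposition $W=\bigoplus W_e$, indexed by the lanes, gives a subspace $F=\bigoplus e\otimes W_e$ of $M_O\otimes W$. Consider the $\cG$-equivariant map $N\mapsto N_O$ on $X(\gamma)$, where $N_O$ is taken in the first entry.

If there are two lanes, the target of this map is a Grassmannian or a product of two Grassmannians, and $\cG$ is transitive on it. If there are three, then $M_O\otimes W=W\oplus W$. The orbit of a subspace is then determined by the dimensions of its intersections with the two halves. For general $N$ these dimensions are minimal, and they are equal by $\sigma$-symmetry. So in every case, a dense open set $X'\subset X(\gamma)$ is the preimage of the orbit of some $F$. The numbers $d_e=\dim W_e$ depend only on $\gamma$.

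The stabilizer of $F$ is the unit group of an algebra, so it is connected. Hence the fiber $Y$ over $F$ is smooth and irreducible. A submodule lies in $Y$ exactly when its first entry lies between $\bigoplus L_e\otimes W_e$ and $\bigoplus U_e\otimes W_e$. So $Y$ is a Grassmannian of submodules of
\[ \bigoplus_e\,(M^e,M_2,\dots,M_s)\otimes W_e. \]
Apply Lemma \ref{lem:split} to the summands $P\otimes W_e$, where $P$ is a piece of the child $e$. Order them first by lane and then by position. The general splitting gives a pattern $\gamma_e$ of degree $d_e$ for each child. We call $(\gamma_e)$ the \emph{resolution} of $\gamma$. At the root, the resolution of $(\lambda,v)$ is its general splitting for the decomposition of $H^\lambda$ by colors.

\begin{theorem}\label{thm:tri}
Every pattern is the sum of a unique multiset supported on a face of $\Delta_J$. In particular, the vertices of $\Delta_J$ correspond bijectively to the patterns of degree one, and $\Delta_J$ triangulates $\Gamma_J$.
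\end{theorem}

\begin{proof}
We prove the same statement for each state, imposing only the conditions that arise at or below it. The argument is by induction from the leaves, where it is trivial.

\emph{Existence.} Decompose each $\gamma_e$ by induction, and let $N$ be the direct sum of the resulting $N_b$. Then $N\in Y^\circ$. Lemma \ref{lem:split}(2) gives condition (2) of Definition \ref{def:nc}. In the situation of condition (3), it shows that a homomorphism $N_b\to\bM/N_c$ which vanishes on $(N_b)_O$ is zero. Now an arbitrary such homomorphism is a tangent vector at the point $N$ of $X'$, so its restriction to $O$ is tangent to the orbit of $F$. It therefore agrees on $O$ with a scalar, and hence is induced by that scalar.

\emph{Uniqueness.} Take a non-crossing multiset with sum $\gamma$. Let $N=\bigoplus N_b$, and let $W_e$ be spanned by the coordinates of the leaves that take lane $e$. We first show that $N\in X'$. This is an issue only when there are three lanes.

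Filter $W$ by the $W_e$, and let $C\subset X(\gamma)$ be the Bia{\l}ynicki-Birula cell of $N$ for this filtration. Its normal space at $N$ is the sum of the spaces in condition (3), and the Lie algebra of $\cG$ maps onto that sum. Shrink $C$ to the open subset on which the middle graded part of the subspace at $O$ meets neither half. The map $\cG\times C\to X(\gamma)$ is submersive at $(1,N)$, so it is dominant. For a point of $C$, the subspace at $O$ meets each half exactly in the copy of $W_{\rm full}$. So the general intersection dimensions are those of $N$, as claimed.

Thus we may take $F=N_O$, and $N\in Y$. If $e$ precedes $e'$, a nonzero scalar induces a nonzero map $e\to M_O/e'$. So conditions (2) and (3) give the vanishing in Lemma \ref{lem:split}(2), and $N\in Y^\circ$. The leaves in lane $e$ therefore sum to $\gamma_e$, and they are determined by induction.

At the root, both arguments reduce to Lemma \ref{lem:split} and condition (1).
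\end{proof}

\begin{example}
For the three-dimensional quadric, $D=A_3$ and $M=H_1\oplus H_3$. Record a $\sigma$-invariant dimension vector by one number at each of the three heights. The full lane leads to $121$ and $120$, the middle lane to $110$, and the zero lane to $100$ and $000$. The only crossing pair is $\{120,100\}$, whose sum is resolved as $110+110$.
\end{example}

\section{Regularity, weak separation and spheres}\label{sec:regular}

\begin{proposition}\label{prop:reg}
The triangulation $\Delta_J$ is regular.
\end{proposition}

\begin{proof}
List the internal nodes $t$ of the tree with parents before children. Let $f_t(b)=1$ if $b$ takes the full lane at $t$, and let $f_t(b)=0$ otherwise. Let $g_t(b)$ be the contribution of $N_b$ to the function $g$ of Lemma \ref{lem:split} at $t$, or zero if $b$ is not below $t$.

Compare a non-crossing multiset $A$ with a different multiset $A'$ that has the same sum. Let $t$ be the first node at which they give different patterns to the children. They give the same pattern to $t$, and they have the same totals for all earlier functions. By semicontinuity, $f_t(A)\le f_t(A')$. If equality holds, then both give points of $Y$, and $g_t(A)<g_t(A')$ by Lemma \ref{lem:split}(1).

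Combine the functions $f_{t_1},g_{t_1},f_{t_2},\dots$ with rapidly decreasing positive coefficients. Then each of the finitely many crossing pairs of vertices weighs more than the non-crossing pair with the same sum. So an expression of least weight contains no crossing pair.
\end{proof}

For each vertex $b$, with pattern $(\omega,v)$, choose $p_b\in R_\omega$ with $\nu(p_b)=v$ and leading coefficient one. When $\sigma=1$, take $p_b=\varphi_{N_b}$.

\begin{corollary}\label{cor:basis}
Part (1) of Theorem \ref{thm:main} holds for the generators $p_b$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:val} and Theorem \ref{thm:tri}, the non-crossing monomials of degree $\lambda$ realize each leading exponent of $R_\lambda$ exactly once. So they form a basis, and the $p_b$ form a sagbi basis. By \cite[Chapter 11]{St}, the toric ideal of the patterns of degree one is an initial ideal of the ideal of relations among the $p_b$. By Proposition \ref{prop:reg}, the toric ideal in turn has an initial ideal generated by the crossing pairs.
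\end{proof}

We next show that the rule respects direct sums. Call patterns $\gamma$ and $\gamma'$ \emph{independent} if the $\cG$-translates of the points $N\oplus N'$, with $N\in X(\gamma)$ and $N'\in X(\gamma')$, are dense in $X(\gamma+\gamma')$. At the root we take $\cG=\Aut H^{\lambda+\lambda'}$.

\begin{lemma}\label{lem:add}
If $\gamma$ and $\gamma'$ are independent, then the non-crossing decomposition of $\gamma+\gamma'$ is the union of those of $\gamma$ and $\gamma'$.
\end{lemma}

\begin{proof}
It is enough to show that $(\gamma+\gamma')_e=\gamma_e+\gamma'_e$, and that $\gamma_e$ and $\gamma'_e$ are independent, for each child $e$.

We resolve a general point by moving it into $Y$ and taking graded parts. The stabilizer of $F$ preserves the filtration of $\bM\otimes W$ by lanes. On the full and zero lanes of a double state, it acts through $GL(W_e)\times GL(W_e)$. In that case the child is double, with halves inherited from the parent. In every other case it acts through a single copy of $GL(W_e)$. So it preserves the pieces, and acts through the group of the child. Likewise, $\Aut H^\lambda$ preserves the filtration by colors and acts on each quotient through the group of that child. The resolution of a point is therefore well defined up to the groups of the children, and it commutes with direct sums.

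A general point of $X(\gamma+\gamma')$ is a translate of a direct sum of general points. This gives the equality. The same is true of a general point of $Y^\circ$, and $Y^\circ$ maps onto $X(\gamma_e+\gamma_e')$. This gives the independence.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $N\subset H^\lambda$ and $N'\subset H^\mu$ be $\Pi$-submodules with $\Ext^1_\Pi(N,N')=0$. Then every homomorphism $f:\gr N\to H^\mu/\gr N'$ is induced by a homomorphism $H^\lambda\to H^\mu$. If $(\lambda,v(N))$ and $(\mu,v(N'))$ are $\sigma$-invariant, then they are independent.
\end{lemma}

\begin{proof}
Put $Q=H^\mu/\gr N'$. For $s\ge0$, the group $\Ext^1(\gr N,Q\sh s)$ embeds in $H^2(\gr N,\gr N'\sh s)$, which is dual to $\Hom(\gr N'\sh{s+2},\gr N)$. This is zero, because the socle of $\gr N$ lies in heights $0$ and $1$.

In the ungraded complex $C(N,H^\mu/N')$, consider the cochains that respect the height filtrations. They form a filtered complex, with graded parts $C(\gr N,Q\sh s)$ for $s=0,2,4,\dots$. These parts have no $H^1$, so $f$ lifts to a filtered $\Pi$-homomorphism $N\to H^\mu/N'$. By hypothesis this lifts to $N\to H^\mu$, and by injectivity it extends to $H^\lambda$. No $\Pi$-homomorphism $H^\lambda\to H^\mu$ raises heights, so the height-preserving part of the extension induces $f$.

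By \eqref{eq:dual}, we may exchange $N$ and $N'$. So the map $\cG\times X(\gamma)\times X(\gamma')\to X(\gamma+\gamma')$ is submersive at $(1,\gr N,\gr N')$, and hence is dominant.
\end{proof}

The vanishing of $\Ext^1_\Pi$ is the analogue of weak separation in our setting.

\begin{corollary}
Part (3) of Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
By \cite{GLS}, a cluster variable of degree $\omega_j$ is $\varphi_N$ for a $\Pi$-submodule $N\subset H_j$, possibly zero, with $\Ext^1_\Pi(N,N)=0$. Two variables in a common cluster satisfy $\Ext^1_\Pi(N,N')=0$.

The map $\End_\Pi(H_j)\to\Hom_\Pi(N,H_j/N)$ is onto, so the orbit of $N$ under $\Aut_\Pi H_j$ is open in the Grassmannian of $\Pi$-submodules. Modulo scalars this group is unipotent, so the orbit is an affine space. The action of $\CC^*$ by height permutes the finitely many open orbits. It therefore preserves this one and has a fixed point on it. So we may assume that $N$ is graded.

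By Lemma \ref{lem:ext}, $\Hom(N,H_j/N)=0$. Hence $N$ is the only point of $X(\omega_j,v(N))$, and $N=N_b$ for the corresponding vertex $b$. By Lemmas \ref{lem:add} and \ref{lem:ext}, vertices that come from one cluster are non-crossing.
\end{proof}

\begin{remark}
For $\Gr(2,m)$, part (3) forces $\Delta_J$ to be the non-crossing complex of \cite{PPS}. We do not claim that the two complexes agree for other flag varieties of type $A$.
\end{remark}

Let $\cS$ be the category of $\Pi$-modules whose socle is supported on $J$. These are the $\Pi$-submodules of the $H^\lambda$ with $\lambda\in\NN^J$. Let $tN$ be the largest submodule of $N$ with no composition factor in $J$, and put $L_i=H_i/tH_i$ for $i\in D$. We use two facts from \cite[Section 3]{GLS}:
\begin{itemize}
\item $\Ext^1_\Pi(L_i,N)=0$ for all $N\in\cS$;
\item every $N\in\cS$ embeds in a direct sum of copies of the $L_i$, with cokernel in $\cS$.
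\end{itemize}

\begin{definition}[Solid patterns]
The \emph{solid} patterns are the patterns $(\omega,0)$ of degree one and the patterns $(\lambda,v(L))$, where $L$ is the sum of the $L_i$ over a $\sigma$-orbit and $H^\lambda$ is its injective hull. A vertex of $\Delta_J$ is \emph{solid} if it occurs in the decomposition of a solid pattern.
\end{definition}

\begin{lemma}\label{lem:interior}
A linear functional $\theta$ that is nonnegative on $\Gamma_J$ and zero on the solid patterns is zero on $\Gamma_J$.
\end{lemma}

\begin{proof}
For $N\subset H^\lambda$ in $\cS$, let $\theta(N)\ge0$ be the value of $\theta$ on the $\sigma$-average of $(\lambda,v(N))$. It depends linearly on $v(N)$ alone, and $\theta(L_i)=0$.

For $x=(i,h)$ with $0\le h\le h_0$, let $P_x$ be the projective cover of $S_x$ modulo its part of negative height. Then $\Hom_\Pi(P_x,N)$ is the space of elements of $N$ in row $i$ that are killed by all paths of length greater than $h$. These are the elements of height at most $h$. Put $P=\bigoplus P_x$ and $\bar P=P/tP\in\cS$. Since $\Hom_\Pi(P,N)=\Hom_\Pi(\bar P,N)$, the vector $v$ is additive on every short exact sequence in $\cS$ on which $\Hom_\Pi(\bar P,-)$ is exact.

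We claim that $\Ext^1_\Pi(\bar P,\bar P)=0$. The syzygy of $P$ lives in negative heights, so $\Ext^1(P,P\sh s)=0$ for $s\ge0$. By \eqref{eq:dual} the same holds for $s\le-2$. Thus $\Ext^1_\Pi(P,P)=0$. We pass to $\bar P$ by the argument of Mukai's lemma. Let $C'$ be the subcomplex of the ungraded complex $C(P,P)$ formed by the cochains that preserve $tP$. There are exact sequences
\begin{gather*}
0\to C'\to C(P,P)\to C(tP,\bar P)\to0,\\
0\to C(\bar P,tP)\to C'\to C(tP,tP)\oplus C(\bar P,\bar P)\to0.
\end{gather*}
We have $\Hom_\Pi(tP,\bar P)=0$, and dually $H^2(\bar P,tP)=0$. The first sequence gives $H^1(C')=0$, and then the second gives the claim.

Choose an exact sequence $0\to\bar P\to L\to Q\to0$ in $\cS$, with $L$ a sum of copies of the $L_i$. By the claim, $\theta(\bar P)+\theta(Q)=\theta(L)=0$, so $\theta(\bar P)=0$. For any $N\in\cS$, the evaluation map $\bar P\otimes\Hom_\Pi(\bar P,N)\to N$ is onto, and it stays onto after applying $\Hom_\Pi(\bar P,-)$. Its kernel $K$ lies in $\cS$. Hence $\theta(K)+\theta(N)=0$, and $\theta(N)=0$.
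\end{proof}

\begin{theorem}\label{thm:sphere}
Part (2) of Theorem \ref{thm:main} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ext}, a solid pattern is independent of every pattern. By Lemma \ref{lem:add}, a solid vertex is then non-crossing with every vertex. So $\Delta_J$ is the join of the simplex of solid vertices with its link. By Lemma \ref{lem:interior}, the cone over this simplex meets the relative interior of the cone spanned by $\Gamma_J$.

We conclude as in \cite{SSW}. Modulo the span of the solid vertices, the link defines a complete simplicial fan. By Proposition \ref{prop:reg}, this fan carries a strictly convex piecewise linear function. So the link is the boundary of a simplicial polytope.
\end{proof}

\section{The exceptional types}\label{sec:exc}

The proofs of Theorem \ref{thm:tri} and Proposition \ref{prop:reg} leave some freedom in the tree. At a branching they use only that each summand of $M$ contributes one dimension to $M_O$, and that the entries of all states are $\sigma$-stable with smooth irreducible Grassmannians. We may also stop at any state whose patterns are known to have a regular flag triangulation. We then attach one leaf for each pattern of degree one, choose any submodule $N_b$ representing it, and use the given compatibility relation and weights. Lemmas \ref{lem:ext} and \ref{lem:interior} do not involve the tree and hold in all types.

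\subsection{Type $F_4$}
Label $E_6$ by the chain $1,3,4,5,6$, with $2$ attached to $4$. Order the colors so that $\{1,6\}$ precedes $\{4\}$ and $\{2\}$ precedes $\{3,5\}$. When $D'=E_6$, take $k=2$. By the mesh recursion, a hammock with socle at height $0$ meets row $2$ at the following heights, listed with multiplicity.
\[
\begin{array}{c|c|c|c}
H_1,\ H_6&H_3,\ H_5&H_4&H_2\\ \hline
3,7&2,4,6,8&1,3,5,5,7,9&0,4,6,10
\end{array}
\]
The halves of a double piece are thin along row $2$: either their socles are not $\sigma$-fixed, or they are subquotients of the halves of an earlier double piece. So the Boston step fails only for a single piece $M=H_{(4,s)}^Z$ with $x=(2,s+5)$ and $\dim M_x=2$. Call such a piece \emph{critical}.

\begin{lemma}\label{lem:mich}
The patterns of every state in type $F_4$ have a regular flag triangulation.
\end{lemma}

\begin{proof}
At a critical piece we use an analogue of the Michigan rule of \cite{PPS}. Let $x$ now be the highest vertex in row $1$ with $M_x\ne0$, and let $O=\{x,\sigma x\}$. The module $M$ is thin at both vertices. Form the two children for the zero and the full lane as before, but put the zero lane first.

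Given a pattern, write $W=W_0\oplus W_1$ with $\dim W_1=v_x$, and apply Lemma \ref{lem:split} to $(\bM\otimes W_0)\oplus(\bM\otimes W_1)$. For general $N$, both $N_x$ and $N_{\sigma x}$ are complementary to $W_0$. So the first graded part is in the zero lane and the second is in the full lane. The Grassmannians of $M^e$ are among those of $M$. We can therefore apply Lemma \ref{lem:split} a second time, to split $M^e$ into its pieces.

Replace condition (3) of Definition \ref{def:nc} at this state by $\Hom(N_b,\bM/N_c)=0$. Existence and uniqueness then follow from two applications of Lemma \ref{lem:split}(2). The two functions $g$ give regularity.
\end{proof}

This step need not respect direct sums, so we keep the solid patterns away from it. Build the tree by Boston steps until the first entry is a critical piece $M$. Its dimensions at the vertices $z_a=(2,s+a)$, for $a=1,3,5$, are $1,1,2$. The map $M_{z_5}\to M_{z_1}$ is nonzero, because the table for $H_2$ gives a nonzero path from $z_5$ through $z_1$ to $(4,s)$.

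Make a Boston step at $z_1$. The zero lane gives a piece that is thin along row $2$. In the full lane, do not split $M^e$; its Grassmannians are among those of $M$. Make another Boston step there, at $z_3$. Since $z_3=z_1+2$, Lemma \ref{lem:levi} applies to the zero lane of this second step. No critical piece occurs below that lane, because the vertex $(4,s)$ has been removed. We call the state in the full lane a \emph{core}.

The patterns of a core form a face of the semigroup of patterns for the state containing $M$. By Lemma \ref{lem:mich} they have a regular flag triangulation, and we stop there. This defines $\Delta_J$, and Corollary \ref{cor:basis} holds.

\begin{lemma}
No solid vertex lies below a core.
\end{lemma}

\begin{proof}
Fix a color and measure heights from the socle of its $H_j$. Zero lanes preserve the socle of a piece, and all other lanes remove it. So a critical piece with $s>0$ descends from a nonzero lane at a height $h\ge s+7\ge8$. By the table, this must be the first step. There are three possibilities.

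For color $\{2\}$ we have $h=10$, and the full lane gives zero.

For color $\{4\}$, record dimensions in row $2$ at heights $1,3,5,7,9$. The submodule generated at height $9$ is a shift of $H_2$ modulo its socle, with dimensions $(0,1,1,0,1)$. So the full lane is thin along row $2$. Thus $s=0$, and every leaf below a core has dimensions $(1,1,*,0,0)$.

For color $\{3,5\}$, record heights $2,4,6,8$. The middle lane generates a shift of $H_2$ modulo its two lowest composition factors, with dimensions $(1,1,0,1)$. In the full lane, the dimension of $M^e$ at height $2$ is even and at most one. It is therefore zero, and no critical piece occurs. So every leaf below a core takes the middle lane and has dimensions $(2,2,*,1)$.

We compare these with the solid patterns. Let $j\subset J$ be $\{4\}$ or $\{3,5\}$. For $i\notin J$, the socle of $L_i$ involves $j$ only if the component of $i$ in $D\setminus J$ is adjacent to $j$. Such a component has type $A_1$ or $A_2$, and each adjacent node occurs once in the socle. A second color occurs only for the components $\{3\}$, $\{5\}$ and $\{4\}$, and that color precedes $j$. In each case $L_i$ is graded with socle at a single height, and its orbit is dense by Lemma \ref{lem:ext}. So color $j$ receives the image of $L_i$ in $H_j$. This is a shift of $H_i$ modulo its largest submodule avoiding $j$. Summing over $\sigma$-orbits, the table gives the following nonzero dimension vectors in row $2$.
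\[
\begin{array}{c|c|c|c|c}
 & i=1,6 & i=3,5 & i=4 & i=2\\ \hline
j=\{4\}&(2,0,2,0,0)&(2,2,2,2,0)&(1,1,2,1,1)&(0,1,1,0,1)\\
j=\{3,5\}&(2,0,2,0)&(2,2,2,2)&(1,2,1,1)&(1,1,0,1)
\end{array}
\]
The first two patterns in the upper row have degree two, and the others have degree one. None in the upper row has a summand $(1,1,*,0,0)$, since each leaf contributes at most one at height $7$. None in the lower row is $(2,2,*,1)$.
\end{proof}

The proof of Lemma \ref{lem:add} therefore applies whenever $\gamma$ is solid, as $\gamma$ contributes nothing to any core. So Theorem \ref{thm:sphere} holds in type $F_4$.

\subsection{Type $G_2$}
Here we stop at the two children of the root. Each $H_j$ is supported on one $\sigma$-orbit at each of five heights. Its dimensions $(m_1,\dots,m_5)$ at those vertices are $(1,1,2,1,1)$ or $(1,3,2,3,1)$. We claim that its patterns are the integer solutions of
\[ d\ge v_1/m_1\ge v_2/m_2\ge\dots\ge v_5/m_5\ge0. \]
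The rays of this cone are given by truncating $H_j$ at the various heights. The patterns for $D_4$ with $\sigma=1$ form a normal semigroup, by Corollary \ref{cor:basis} and \cite[Proposition 13.15]{St}. A composition series shows that their lattice contains the unit vectors on the support. So every solution is a pattern. The solutions of degree $d$ are the Lakshmibai-Seshadri paths of shape $d\omega$, since the $m_a$ are the bonds of the two Bruhat chains of $G_2$. By \cite{Li} there are $\dim R_{d\omega}$ of them, and the claim follows from Proposition \ref{prop:val}.

In the first case the slice $d=1$ is a simplex of normalized volume two. Subdivide its long edge at the midpoint. The result is the join of a simplex with two points.

In the second case the slice is a double pyramid over the tetrahedron with vertices $v_2v_3v_4=000$, $300$, $320$, $323$. Make stellar subdivisions at the interior point $211$, then at $210$ and $311$, and then at the five lattice points inside edges. This triangulation is regular. It has $18$ tetrahedra, which is the normalized volume, so it is unimodular. It is the cone from $211$ over a $2$-sphere with the following links.
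\[
\begin{array}{ll}
000:\ 100,210,320,321,322,323\quad & 100:\ 000,210,200,323\\
210:\ 000,100,200,300,310,320 & 200:\ 100,210,300,323\\
300:\ 200,210,310,311,323 & 310:\ 300,210,320,311
\end{array}
\]
The other links follow from the symmetry $(a,b,c)\mapsto(3-c,2-b,3-a)$. Every link is an induced cycle of length at least four, so the sphere is flag.

This proves part (1) of Theorem \ref{thm:main} for $G_2$, and part (2) when $J$ is a single color. When $J$ has both colors, the solid patterns are those of the submodules $0$ and $H_j$. They are apexes of pyramids, so they are compatible with everything in their own color. They satisfy condition (1) of Definition \ref{def:nc} with every leaf of the other color, because hammocks are projective and injective and $\Hom(H_i,H_j)=0$ when $i$ precedes $j$. The proof of Theorem \ref{thm:sphere} now applies, and Theorem \ref{thm:main} is proved.

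\subsection{Type $E_8$}
The trivalent hammock of $E_8$ is not thin along any row. Along the end row of the longest arm, our construction eventually reaches a single piece with $\dim M_x=2$. The subspace $N_x\subset\CC^2\otimes W$ is then a matrix pencil, and a general pencil does not split into lanes. We have not been able to overcome this.

\begin{conjecture}
Theorem \ref{thm:main} holds for every $J$ in type $E_8$.
\end{conjecture}

\end{document}
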